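\documentclass[11pt,a4paper,reqno,oneside]{amsproc}

\usepackage{amssymb,lmodern}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nt}{\nabla_{\!\top}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\spec}{spec}
\newcommand{\spece}{\spec_\mathrm{ess}}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\numberwithin{equation}{section}

\title[Critical shell interactions via reflection]{Essential spectrum of Dirac operators with shell interactions on bounded domains: a proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

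\begin{document}

\begin{abstract}
Dirac operators on bounded domains in $\RR^2$ and $\RR^3$ with electrostatic and Lorentz scalar $\delta$-shell interactions are studied. Behrndt, Benhellal, Holzmann, and Pankrashkin recently determined their essential spectrum: a component of the shell with critical coupling contributes a point in two dimensions and an interval, governed by the principal curvatures, in three dimensions. We give a short and elementary proof of this theorem, self-adjointness included, for all real coupling constants. It rests on a reflection across the shell, integration by parts, and one explicit sequence of test functions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A relativistic particle in $\RR^n$, $n\in\{2,3\}$, which interacts with a thin shell $\Sigma$ is described by the formal expression
\begin{equation}\label{formal}
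-\rmi\alpha\cdot\nabla+m\beta+(\eta+\tau\beta)\delta_\Sigma .
\end{equation}
Here $m\in\RR$ is the mass, $\Sigma$ is a smooth compact curve or surface, and $\eta$ and $\tau$ are the electrostatic and the Lorentz scalar coupling constants. The study of such operators goes back to \cite{DES89} for spheres and to \cite{AMV14} for general surfaces; see \cite{BHSLS24} for a survey. If $\eta^2-\tau^2\ne4$, the interaction leaves the essential spectrum unchanged \cite{BEHL19,BHOP20}. In the critical case $\eta^2-\tau^2=4$ the operator domain loses its Sobolev regularity \cite{BH20,OV}, and new essential spectrum arises. It consists of the point $-\tau m/\eta$ for a loop in $\RR^2$ \cite{BHOP20}, and of an interval around this point for a surface in $\RR^3$ \cite{BP24}. For further results on the critical case in the plane we refer to \cite{BBP,BCF26}.

Behrndt, Benhellal, Holzmann, and Pankrashkin \cite{BBHP} showed that this effect survives confinement. Let $\Omega\subset\RR^n$ be a bounded Lipschitz domain, let $\Sigma\subset\Omega$ have the connected components $\Sigma_1,\dots,\Sigma_P$, and let $\eta,\tau$ take the real values $\eta_p,\tau_p$ on $\Sigma_p$. Denote by $A^{\eta,\tau}$ the realization of \eqref{formal} with an elliptic boundary condition on $\partial\Omega$; see Definition~\ref{defA}. We call $p$ \emph{critical} if $\eta_p^2-\tau_p^2=4$, and we put
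\[
a_p:=0\quad\text{for }n=2,\qquad a_p:=\max_{x\in\Sigma_p}\big|\kappa_1(x)-\kappa_2(x)\big|\quad\text{for }n=3,
\]
where $\kappa_1,\kappa_2$ are the principal curvatures. By \cite[Theorems~4.8 and~4.19]{BBHP}, if $|\eta_p|\ne|\tau_p|$ for all $p$, then $A^{\eta,\tau}$ is self-adjoint and
\begin{equation}\label{main}
\spece A^{\eta,\tau}=\bigcup_{p\ \text{critical}}J_p,\qquad
J_p:=\Big[-\frac{\tau_p}{\eta_p}m-\frac{a_p}{2|\eta_p|},\,-\frac{\tau_p}{\eta_p}m+\frac{a_p}{2|\eta_p|}\Big].
\end{equation}
The proof in \cite{BBHP} constructs the resolvent kernel of the unperturbed operator and passes to $\Sigma$ by means of a boundary triple. The resulting pseudodifferential operator is analyzed with a Schur complement and a symbol computation from \cite{BP24}. The eigenvalues of the unperturbed operator are invisible in this reduction, and they are treated by the meromorphic Fredholm theorem and a perturbation of the parameters.

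The aim of this note is to prove the self-adjointness and \eqref{main} without any of these tools, and without the results for the whole space. The argument has three steps.
\begin{itemize}
\item[(1)] With a suitable reflection $R$ across $\Sigma_p$ and $K=\frac12R(\eta_p+\tau_p\beta)$, the transmission condition says that $(1-K)f\in H^1$. The identity $K^2=\frac14(\eta_p^2-\tau_p^2)$ then gives the regularity in the non-critical case and the self-adjointness in all cases (Section~\ref{sec3}).
\item[(2)] In the critical case a singular sequence is asymptotically determined by its values on one side of $\Sigma_p$. The kinetic energies of the two sides cancel up to a curvature term. Integration by parts estimates this term with the sharp constant $a_p/2$ (Lemmas~\ref{lem-red}--\ref{lem-upper}).
\item[(3)] Every value permitted by this estimate is attained on explicit solutions of the massless Dirac equation which concentrate at a point of $\Sigma_p$ (Lemma~\ref{lem-lower}).
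\end{itemize}
Apart from textbook material, only the trace theorem and Green's formula for the maximal Dirac operator are taken for granted. The condition $|\eta_p|\ne|\tau_p|$ is never needed; its removability was stated without a detailed proof in \cite[Remark~4.20]{BBHP}. On the other hand, our method does not give the Krein resolvent formula obtained there.

Several of the ideas have a history. Reflections across an interface are a standard device for equations with sign-changing coefficients \cite{BCC,Ng}, and the analogy between these equations and critical shell interactions was pointed out in \cite{OV}. Gluing spinors by Clifford multiplication with the normal is familiar from the doubling construction for Dirac operators \cite{BW}. Singular sequences made of high powers of a holomorphic function with a pole outside the domain appear in \cite[Appendix~A]{BFSV}; our test functions are obtained from the classical Kelvin transform of Clifford analysis, see e.g.\ \cite{GM}. The expression $(\kappa_1-\kappa_2)\xi_1\xi_2$, which determines the length of $J_p$, was discovered in \cite{BP24}.

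\section{Dirac operators on a domain and near a hypersurface}

This section fixes the setting, which is that of \cite{BBHP}, and records a weighted gradient estimate near $\Sigma$.

\subsection{The unperturbed operator}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For $n=2$ put $N=2$, $\alpha_j=\sigma_j$, $\beta=\sigma_3$, and $\Gamma=I_2$. For $n=3$ put $N=4$ and
\[
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}0&I_2\\ I_2&0\end{pmatrix}.
\]
The matrices $\alpha_1,\dots,\alpha_n,\beta$ are anticommuting Hermitian involutions, and $\Gamma$ commutes with all $\alpha_j$. The dot product on $\CC^n$ is understood to be bilinear, and $\alpha\cdot x=\sum_j\alpha_jx_j$. For $n=3$ one has
\begin{equation}\label{comm}
[\alpha\cdot x,\alpha\cdot y]=2\rmi\,\Gamma\,\alpha\cdot(x\times y).
\end{equation}
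We write $D_0=-\rmi\alpha\cdot\nabla$ and $D=D_0+m\beta$, and we omit the target space $\CC^N$ from the notation of function spaces. The norm and the scalar product in $L^2$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, the latter being antilinear in the first entry.

Let $\Omega\subset\RR^n$ be a bounded Lipschitz domain. Every $f\in H^{1/2}(\Omega)$ with $D_0f\in L^2(\Omega)$ has a trace in $L^2(\partial\Omega)$; see \cite[Lemma~4.1]{BHSLS24}. We fix an \emph{elliptic boundary condition}, that is, a function $\cB\in L^\infty(\partial\Omega,\CC^{N\times N})$ for which
\[
Af=Df,\qquad \dom A=\big\{f\in H^{1/2}(\Omega):\ D_0f\in L^2(\Omega),\ \cB f|_{\partial\Omega}=0\big\},
\]
is self-adjoint in $L^2(\Omega)$. Note that $\dom A$ contains all $H^1$-functions with compact support in $\Omega$ and is invariant under multiplication by scalar functions in $C^\infty(\overline\Omega)$. By the closed graph theorem and Rellich's theorem, it is compactly embedded in $L^2(\Omega)$.

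\subsection{Tubular neighborhoods and traces}

Let $\Sigma\subset\Omega$ be a compact $C^\infty$-hypersurface without boundary, with connected components $\Sigma_1,\dots,\Sigma_P$. On $\Sigma_p$ the unit normal $\nu$ points into the unbounded component of $\RR^n\setminus\Sigma_p$. Choose $\varepsilon>0$ such that $(y,t)\mapsto y+t\nu(y)$ maps $\Sigma\times(-2\varepsilon,2\varepsilon)$ diffeomorphically onto a subset of $\Omega$. On this subset we regard $t$ as a smooth function, and we put
\[
\nu:=\nabla t,\qquad \alpha_\nu:=\alpha\cdot\nu,\qquad V:=\nabla^2t .
\]
The matrix $V$ is symmetric and $V\nu=0$. On $\Sigma$ its restriction to $\nu^\perp$ is the shape operator. Let $U_p:=\{x:\dist(x,\Sigma_p)<\varepsilon\}$. From now on, \emph{derivatives are taken in the complement of $\Sigma$}, so they never contain a term supported on $\Sigma$.

Let $X_p$ be the space of all $f\in L^2(\RR^n)$ with compact support in $U_p$ and $D_0f\in L^2$, normed by $\|f\|_X=\|f\|+\|D_0f\|$. Whenever a single component is considered, we abbreviate
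\[
U=U_p,\qquad U_\pm=\{x\in U:\ \pm t(x)<0\},\qquad X=X_p,\qquad X^1=X\cap H^1(\RR^n\setminus\Sigma_p).
\]
The following facts are standard; see \cite[Section~2]{BFSV} for $n=2$ and \cite[Section~2]{OV} for $n=3$. Piecewise smooth functions, i.e.\ those which are smooth up to $\Sigma_p$ from either side, are dense in $X$. Their boundary values $f_\pm$ on $\Sigma_p$, taken from $U_\pm$, extend to bounded maps $X\to H^{-1/2}(\Sigma_p)$. Finally,
\begin{equation}\label{green}
\langle D_0g,f\rangle-\langle g,D_0f\rangle=(g_+,\rmi\alpha_\nu f_+)-(g_-,\rmi\alpha_\nu f_-),\qquad g\in X^1,\ f\in X,
\end{equation}
where $(\cdot,\cdot)$ is the duality between $H^{1/2}(\Sigma_p)$ and $H^{-1/2}(\Sigma_p)$.

\begin{lemma}\label{lem-weight}
Let $f\in X$.
\begin{itemize}
\item[(a)] $f\in H^1(\RR^n)$ if and only if $f_+=f_-$, and in this case $\|\nabla f\|=\|D_0f\|$.
\item[(b)] $tf\in H^1(\RR^n)$ and $\|\nabla(tf)\|+\|t\nabla f\|\le 3\|f\|+2\|tD_0f\|$.
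\end{itemize}
\end{lemma}

\begin{proof}
(a) If $f_+=f_-$, then \eqref{green} with $g\in C_c^\infty(U)$ shows that $D_0f$ is also the distributional derivative in all of $\RR^n$, and the Fourier transform gives the claim. The converse is clear.

(b) Both traces of $tf\in X$ vanish. Apply (a) and use $D_0(tf)=tD_0f-\rmi\alpha_\nu f$ and $t\nabla f=\nabla(tf)-\nu f$.
\end{proof}

\section{The Dirac operator with a shell interaction}\label{sec3}

We now introduce $A^{\eta,\tau}$, express its transmission condition through a reflection, and deduce that it is self-adjoint. The constants $\eta_p,\tau_p\in\RR$ are arbitrary.

\subsection{The transmission condition}

For fixed $p$ put $M:=\frac12(\eta_p+\tau_p\beta)$, and let $\cD_p$ be the space of all $f\in X_p$ with
\begin{equation}\label{tc}
\rmi\alpha_\nu(f_+-f_-)+M(f_++f_-)=0\quad\text{on }\Sigma_p,
\end{equation}
or, equivalently, $f_+-f_-=\rmi\alpha_\nu M(f_++f_-)$. The following is \cite[Definition~3.3]{BBHP}, with the function spaces written out.

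\begin{definition}\label{defA}
The operator $A^{\eta,\tau}$ in $L^2(\Omega)$ acts as $f\mapsto Df$. Its domain consists of all $f\in L^2(\Omega)$ such that
\begin{itemize}
\item[(i)] $\chi f\in\dom A$ for all $\chi\in C^\infty(\overline\Omega)$ which vanish near $\Sigma$;
\item[(ii)] $\chi f\in\cD_p$ for all $\chi\in C_c^\infty(U_p)$ and all $p\in\{1,\dots,P\}$.
\end{itemize}
\end{definition}

Clearly $\cD_p\subset\dom A^{\eta,\tau}$. For later use we fix real functions $\chi_0\in C^\infty(\overline\Omega)$ and $\chi_p\in C_c^\infty(U_p)$ such that $\chi_p=1$ near $\Sigma_p$ for $p\ge1$ and $\sum_{p=0}^P\chi_p^2=1$.

\subsection{Description by means of a reflection}

The map $\rho(x):=x-2t(x)\nu(x)$ is an involution of $U$ with $t\circ\rho=-t$ and $\nu\circ\rho=\nu$. Its Jacobian matrix $\rho'=I-2\nu\nu^\top-2tV$ is symmetric. With $\vartheta:=|\det\rho'|^{1/2}$ we define
\[
Rf:=\pm\rmi\,\vartheta\,\alpha_\nu\,(f\circ\rho)\quad\text{in }U_\pm .
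\]
Then $R$ is unitary in $L^2(U)$, and $R^2=1$ and $R\beta=-\beta R$. The failure of $R$ to anticommute with $D_0$ is measured by the operator
\[
T:=-\rmi\alpha\cdot W\nabla,\qquad W:=V\circ\rho .
\]
Observe that $W$ is symmetric, $W\nu=0$, and $W=V$ on $\Sigma_p$. Below, $O(t)$ stands for a function whose norm is at most $C|t|$.

\begin{lemma}\label{lem-R}
The operator $R$ is bounded in $X$, and it is bounded in $X^1$ with respect to the norm of $H^1(U\setminus\Sigma_p)$. For $f\in X$ one has $(Rf)_\pm=\pm\rmi\alpha_\nu f_\mp$ and
\begin{equation}\label{RDR}
RD_0Rf=-D_0f-2tTf+O(t)f .
\end{equation}
\end{lemma}

\begin{proof}
From $\vartheta=\det(I-2tV)^{1/2}=1-t\tr V+O(t^2)$ we get $\nabla\vartheta=-(\tr V)\nu+O(t)$. Moreover, $\sum_j\alpha_j\partial_j\alpha_\nu=\sum_{j,l}V_{jl}\alpha_j\alpha_l=\tr V$. Hence
\[
\sum_j\alpha_j\partial_j(\vartheta\alpha_\nu)=(\alpha\cdot\nabla\vartheta)\alpha_\nu+\vartheta\tr V=O(t).
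\]
As $\alpha_\nu$ anticommutes with $\alpha\cdot\xi$ for $\xi\perp\nu$, we have
\[
(\alpha\cdot\rho'\xi)\,\alpha_\nu=-\alpha_\nu\,\alpha\cdot(I-2tV)\xi,\qquad \xi\in\CC^n .
\]
The chain rule and $(I-2tV)\circ\rho=I+2tW$ now give
\[
D_0\big(\vartheta\alpha_\nu(f\circ\rho)\big)=\vartheta\alpha_\nu\big[\rmi\alpha\cdot(I+2tW)\nabla f+O(t)f\big]\circ\rho ,
\]
which is \eqref{RDR}. By Lemma~\ref{lem-weight}(b) it follows that $R$ is bounded in $X$. The formula for the traces is evident for piecewise smooth $f$ and extends by density. The assertion on $X^1$ is clear.
\end{proof}

Multiplication by $\beta$ is bounded in $X$, and hence so is $K:=RM$. Since $R\beta=-\beta R$,
\begin{equation}\label{K2}
K^2=\tfrac14(\eta_p-\tau_p\beta)(\eta_p+\tau_p\beta)=d,\qquad d:=\tfrac14(\eta_p^2-\tau_p^2).
\end{equation}
Thus $p$ is critical precisely when $K$ is an involution.

\begin{lemma}\label{lem-dom}
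One has $\cD_p=\{f\in X:\ (1-K)f\in H^1(\RR^n)\}$, and for $f\in\cD_p$
\begin{equation}\label{H1}
\|(1-K)f\|_{H^1(\RR^n)}\le C\|f\|_X .
\end{equation}
Moreover, the following holds.
\begin{itemize}
\item[(a)] If $p$ is not critical, then $\cD_p\subset X^1$ and $\|f\|_{H^1(U\setminus\Sigma_p)}\le C\|f\|_X$ for $f\in\cD_p$.
\item[(b)] If $p$ is critical, then $(1+K)X\subset\cD_p$, and $\cD_p\cap X^1$ is dense in $\cD_p$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-R} we have $(Kf)_+-(Kf)_-=\rmi\alpha_\nu M(f_++f_-)$. So \eqref{tc} means that the two traces of $(1-K)f$ agree, and the first assertions follow from Lemma~\ref{lem-weight}(a).

(a) Use $(1-d)f=(1+K)(1-K)f$ and \eqref{H1}.

(b) The inclusion follows from $(1-K)(1+K)=0$. For $f\in\cD_p$ write $2f=(1-K)f+(1+K)f$. The second summand is a limit of functions $(1+K)h\in\cD_p\cap X^1$ with piecewise smooth $h$, and the first one itself lies in $\cD_p\cap X^1$.
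\end{proof}

\subsection{Self-adjointness}

\begin{theorem}\label{thm-sa}
The operator $A^{\eta,\tau}$ is self-adjoint in $L^2(\Omega)$.
\end{theorem}

\begin{proof}
Let $g\in\cD_p\cap X^1$ and $f\in X$. Inserting $g_+-g_-=\rmi\alpha_\nu M(g_++g_-)$ into \eqref{green}, we obtain
\begin{equation}\label{green2}
\langle Dg,f\rangle-\langle g,Df\rangle=\tfrac12\big(g_++g_-,\ \rmi\alpha_\nu(f_+-f_-)+M(f_++f_-)\big).
\end{equation}
The right-hand side vanishes for $f\in\cD_p$, so $D$ is symmetric on $\cD_p$ by Lemma~\ref{lem-dom}. It is also symmetric on $\dom A$. Since $D=\sum_{p=0}^P\chi_pD\chi_p$, the operator $A^{\eta,\tau}$ is symmetric.

Now let $f\in\dom(A^{\eta,\tau})^*$. Testing with $C_c^\infty(\Omega\setminus\Sigma)$ shows that $Df=(A^{\eta,\tau})^*f\in L^2(\Omega)$. Let $\chi\in C^\infty(\overline\Omega)$ be real. The matrix $[D,\chi]=-\rmi\alpha\cdot\nabla\chi$ is skew-Hermitian, and therefore
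\begin{equation}\label{adj}
\langle Dg,\chi f\rangle=\langle g,D(\chi f)\rangle\qquad\text{if }g,Dg\in L^2(\Omega)\text{ and }\chi g\in\dom A^{\eta,\tau}.
\end{equation}
If $\chi$ vanishes near $\Sigma$, then \eqref{adj} applies to all $g\in\dom A$, so $\chi f\in\dom A^*=\dom A$. If $\chi\in C_c^\infty(U_p)$, then $\chi f\in X$, and we take $g=(1+K)h$ with $h\in C_c^\infty(U_p)$. This function lies in $\cD_p\cap X^1$ because $(1-K)g=(1-d)h$, and it satisfies $g_++g_-=2h|_{\Sigma_p}$. As $h$ is arbitrary, \eqref{green2} and \eqref{adj} show that $\chi f$ satisfies \eqref{tc}. Hence $f\in\dom A^{\eta,\tau}$.
\end{proof}

\section{Spectral analysis of the shell interaction}

In Sections~\ref{sec41} and~\ref{sec42} we fix a critical $p$ and study the quadratic form of $D$ along sequences which concentrate at $\Sigma_p$. The contributions of all components are combined in Section~\ref{sec43}. For sequences of numbers or of $L^2$-functions, $x_k\simeq y_k$ means that $x_k-y_k\to0$ as $k\to\infty$.

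\subsection{Reduction to one side}\label{sec41}

\begin{definition}
A sequence $(f_k)$ in $X$ is \emph{concentrating} if it is bounded in $X$ and $\|tf_k\|+\|tD_0f_k\|\to0$.
\end{definition}

Such a sequence tends weakly to zero in $L^2$. Lemma~\ref{lem-weight}(b), applied to $f_k$ and to $tf_k$, shows that
\begin{equation}\label{conc}
(tf_k)\text{ is bounded in }H^1(\RR^n),\qquad t\nabla(tf_k)\simeq0,\qquad t^2\nabla f_k\simeq0 .
\end{equation}
In view of \eqref{RDR}, the operator $R$ maps concentrating sequences to concentrating sequences. The same is true for multiplication by $\beta$ and by $\one_{U_+}$.

Since $p$ is critical, we have $M^{-1}=\frac12(\eta_p-\tau_p\beta)$, and the diagonal matrix $\eta_pM$ is positive. With $B:=(\eta_pM)^{-1/2}$ one finds
\begin{equation}\label{alg}
1+M^2=B^{-2},\qquad \beta(1-M^2)=-\frac{\tau_p}{\eta_p}B^{-2},\qquad M\alpha_jM=\alpha_j,\qquad B\alpha_jB=\frac{\alpha_j}{|\eta_p|}.
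\end{equation}
Let $X_+:=\{F\in X:\ F=0\text{ in }U_-\}$. By Lemma~\ref{lem-dom}(b) the operator
\[
E:=(1+K)B
\]
maps $X_+$ into $\cD_p$. It has the left inverse $f\mapsto B^{-1}\one_{U_+}f$, and both maps preserve concentrating sequences. To $\lambda\in\RR$ we associate the number
\begin{equation}\label{mu}
\mu:=-|\eta_p|\Big(\lambda+\frac{\tau_p}{\eta_p}m\Big),\qquad\text{so that}\qquad \lambda\in J_p\iff|\mu|\le\frac{a_p}2 .
\end{equation}

\begin{lemma}\label{lem-red}
Let $(f_k)$ and $(g_k)$ be concentrating sequences in $\cD_p$, and put $F_k=B^{-1}\one_{U_+}f_k$ and $G_k=B^{-1}\one_{U_+}g_k$. Then $\|f_k\|\simeq\|F_k\|$ and
\[
\big\langle g_k,(D-\lambda)f_k\big\rangle\simeq\frac1{|\eta_p|}\big\langle G_k,(\mu-2tT)F_k\big\rangle .
\]
\end{lemma}

\begin{proof}
For $F\in X_+$ the function $EF$ equals $BF$ in $U_+$ and $RMBF$ in $U_-$. Hence \eqref{RDR} and \eqref{alg} give, for $F,G\in X_+$,
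\begin{align*}
\langle EG,EF\rangle&=\big\langle BG,(1+M^2)BF\big\rangle=\langle G,F\rangle,\\
\langle EG,\beta EF\rangle&=\big\langle BG,\beta(1-M^2)BF\big\rangle=-\frac{\tau_p}{\eta_p}\langle G,F\rangle,\\
\langle EG,D_0EF\rangle&=\big\langle BG,(D_0+MRD_0RM)BF\big\rangle=-\frac1{|\eta_p|}\langle G,2tTF\rangle+\langle G,O(t)F\rangle .
\end{align*}
This proves the claim with $EF_k,EG_k$ in place of $f_k,g_k$.

The sequence $(1-K)f_k$ is bounded in $H^1$ by \eqref{H1} and tends weakly to zero. By Rellich's theorem it tends to zero in $L^2$, and therefore $f_k-EF_k=\one_{U_-}(1-K)f_k\simeq0$. In the same way $g_k\simeq EG_k$. Using the symmetry of $D$ on $\cD_p$ we conclude that
\[
\langle g_k,(D-\lambda)f_k\rangle\simeq\langle EG_k,(D-\lambda)f_k\rangle=\langle(D-\lambda)EG_k,f_k\rangle\simeq\langle EG_k,(D-\lambda)EF_k\rangle .\qedhere
\]
\end{proof}

\subsection{The curvature term}\label{sec42}

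Let $\partial_\nu=\nu\cdot\nabla$ and $\nt=\nabla-\nu\partial_\nu$. For a real function $c\in C^\infty(\overline U)$ define the real $n\times n$ matrix function $Q_c$ by
\[
Q_c:=0\quad\text{for }n=2,\qquad Q_c\,\xi:=\nu\times(W-c)\xi\quad\text{for }n=3 .
\]
In the next lemma $Q_c$ acts on the vector index of the gradient and $\Gamma$ acts on the spinor index.

\begin{lemma}\label{lem-ibp}
Let $(F_k)$ and $(G_k)$ be concentrating sequences in $X_+$, and put $u_k=tF_k$ and $v_k=tG_k$. Then for every $c$
\begin{align}
\langle G_k,F_k\rangle&\simeq2\langle\nt v_k,\nt u_k\rangle,\label{id1}\\
\langle G_k,2tTF_k\rangle&\simeq2\langle\nt v_k,\Gamma Q_c\nt u_k\rangle .\label{id2}
\end{align}
\end{lemma}

\begin{proof}
By density and Lemma~\ref{lem-weight}(b) we may assume that $F_k$ and $G_k$ are smooth on $\overline{U_+}$. We drop the index $k$. The functions $u,v$ vanish on $\partial U_+$, are bounded in $H^1$, and tend to zero in $L^2$. Thus no boundary terms occur below. Moreover, for a second order differential operator $L$ with coefficients in $C^\infty(\overline U)$, the value of $\langle v,Lu\rangle$ depends up to $\simeq$ only on the principal symbol of $L$.

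Put $Y:=\alpha_\nu\,\alpha\cdot\nt$. Then $\partial_\nu+Y=\rmi\alpha_\nu D_0$, and $tD_0F\simeq tD_0G\simeq0$ yields
\begin{equation}\label{eq-FG}
F\simeq(\partial_\nu+Y)u,\qquad G\simeq(\partial_\nu+Y)v .
\end{equation}
If $\xi\perp\nu$ denotes the tangential part of the covector, the principal symbols of $Y$ and $T$ are the Hermitian matrices $\rmi\alpha_\nu\,\alpha\cdot\xi$ and $\alpha\cdot W\xi$. So each $Z\in\{Y,T\}$ commutes with $t$ and differs from its formal adjoint $Z^*$ by a bounded matrix function. Hence
\begin{equation}\label{eq-Z}
\langle Zv,F\rangle=\langle G,Z^*u\rangle\simeq\langle G,Zu\rangle .
\end{equation}
Combining \eqref{eq-FG} and \eqref{eq-Z} we get
\begin{equation}\label{eq-anti}
2\langle G,Zu\rangle\simeq\big\langle(\partial_\nu+Y)v,Zu\big\rangle+\big\langle Zv,(\partial_\nu+Y)u\big\rangle\simeq\big\langle v,(YZ+ZY)u\big\rangle ,
\end{equation}
because the terms containing $\partial_\nu$ add up to the first order operator $\partial_\nu^*Z+Z^*\partial_\nu$.

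Take $Z=T$. The principal symbol of $YT+TY$ is $\rmi\alpha_\nu[\alpha\cdot\xi,\alpha\cdot W\xi]$. For $n=2$ it vanishes, since $W\xi$ is parallel to $\xi$. For $n=3$ the vector $\xi\times W\xi$ is parallel to $\nu$, so by \eqref{comm} the symbol equals
\[
-2\Gamma\,\nu\cdot(\xi\times W\xi)=2\Gamma\,\xi\cdot(\nu\times W\xi)=2\Gamma\,\xi\cdot Q_c\xi .
\]
In both cases it is the principal symbol of $2\nt^*\Gamma Q_c\nt$. As $tTF=Tu$, this proves \eqref{id2}.

Next, the principal symbol of $Y^2$ is $|\xi|^2$, so \eqref{eq-anti} with $Z=Y$ gives $\langle G,Yu\rangle\simeq\langle\nt v,\nt u\rangle$. Furthermore,
\begin{align*}
\langle G,\partial_\nu u\rangle+\langle\partial_\nu v,F\rangle&=\langle G,F\rangle+\int_{U_+}\partial_\nu(t\,G^*F)\,\mathrm{d}x\\
&=\langle G,F\rangle-\langle G,(\dive\nu)u\rangle\simeq\langle G,F\rangle .
\end{align*}
Together with \eqref{eq-FG} and \eqref{eq-Z} this implies
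\[
2\langle G,F\rangle\simeq\big\langle G,(\partial_\nu+Y)u\big\rangle+\big\langle(\partial_\nu+Y)v,F\big\rangle\simeq\langle G,F\rangle+2\langle G,Yu\rangle ,
\]
and \eqref{id1} follows.
\end{proof}

The freedom in the choice of $c$ is used in each of the next two lemmas.

\begin{lemma}\label{lem-upper}
Every concentrating sequence $(F_k)$ in $X_+$ satisfies
\[
\big|\langle F_k,2tTF_k\rangle\big|\le\frac{a_p}2\|F_k\|^2+o(1),\qquad k\to\infty .
\]
\end{lemma}

\begin{proof}
Let $c=\frac12\tr W$. For $n=3$, at points of $\Sigma_p$ the restriction of $W-c$ to $\nu^\perp$ has the eigenvalues $\pm\frac12(\kappa_1-\kappa_2)$. Hence in both dimensions $|Q_c\xi|\le(\frac12a_p+C|t|)|\xi|$ in $U$ for $\xi\perp\nu$. By \eqref{id2} and \eqref{conc} the left-hand side of the assertion is at most $a_p\|\nt u_k\|^2+o(1)$, and it remains to apply \eqref{id1}.
\end{proof}

\begin{lemma}\label{lem-lower}
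Let $\mu\in\RR$ with $|\mu|\le a_p/2$. There is a concentrating sequence $(F_k)$ in $X_+$ with $\|F_k\|=1$ such that
\[
\big\langle G_k,(\mu-2tT)F_k\big\rangle\simeq0
\]
for every concentrating sequence $(G_k)$ in $X_+$.
\end{lemma}

\begin{proof}
(a) We first find $x_0\in\Sigma_p$, a unit vector $e\perp\nu_0:=\nu(x_0)$, and a constant $c$ with
\begin{equation}\label{eigen}
Q_c(x_0)e=\mu e .
\end{equation}
For $n=2$ we have $\mu=0$, and any choice works. For $n=3$ take $x_0$ with $|\kappa_1(x_0)-\kappa_2(x_0)|=a_p$, and let $e_1,e_2$ be orthonormal principal directions at $x_0$ with $e_1\times e_2=\nu_0$. For $e=\cos\theta\,e_1+\sin\theta\,e_2$ one has, at $x_0$,
\[
e\cdot(\nu_0\times We)=(\kappa_1-\kappa_2)\cos\theta\sin\theta ,
\]
and we choose $\theta$ so that this number is $\mu$. With $c:=e\cdot W(x_0)e$ the vector $(W(x_0)-c)e$ is orthogonal to $e$ and $\nu_0$. So $Q_c(x_0)e$ is parallel to $e$, and \eqref{eigen} follows.

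(b) Move the origin to the point $x_0+\varepsilon\nu_0$. Then $x_0=-\varepsilon\nu_0$, and by the choice of $\varepsilon$ we have $|x|>\varepsilon$ on $\overline{U_+}\setminus\{x_0\}$. Let $\zeta:=\nu_0+\rmi e$. The matrix $\alpha\cdot\zeta$ commutes with $\Gamma$, and its square is $\zeta\cdot\zeta=0$. Hence there is a $\psi\in\CC^N\setminus\{0\}$ with $\Gamma\psi=\psi$ and $(\alpha\cdot\zeta)\psi=0$. Define
\[
\phi(x):=-\varepsilon\,\frac{\zeta\cdot x}{|x|^2},\qquad \Psi(x):=\frac{\alpha\cdot x}{|x|^n}\,\psi .
\]
Then $\Psi$ vanishes nowhere, $\Gamma\Psi=\Psi$, and $D_0\Psi=0$. Since
\[
\nabla\phi=-\frac{\varepsilon}{|x|^2}\Big(\zeta-2\,\frac{\zeta\cdot x}{|x|^2}\,x\Big)\qquad\text{and}\qquad(\alpha\cdot\zeta)(\alpha\cdot x)\psi=2(\zeta\cdot x)\psi ,
\]
we also have $(\alpha\cdot\nabla\phi)\Psi=0$. Therefore $D_0(\phi^k\Psi)=0$ for all $k\in\mathbb N$. Finally, using $|\zeta\cdot x|\le|x|$, we see that
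\begin{equation}\label{peak}
\phi(x_0)=1,\qquad|\phi|<1\ \text{ on }\overline{U_+}\setminus\{x_0\},\qquad\nt\phi(x_0)=-\frac{\rmi}{\varepsilon}\,e .
\end{equation}

(c) Put $F_k:=c_k\chi_p\one_{U_+}\phi^k\Psi$, where $c_k>0$ is chosen so that $\|F_k\|=1$. Let $\mathcal O$ be an open neighborhood of $x_0$. By \eqref{peak} there is a $q\in(0,1)$ with $|\phi|\le q$ on $\overline{U_+}\setminus\mathcal O$, while $|\phi|>q^{1/2}$ near $x_0$. Thus $c_k\le Cq^{-k/2}$, and
\begin{equation}\label{decay}
F_k\to0\ \text{ and }\ \nabla F_k\to0\quad\text{uniformly on }U_+\setminus\mathcal O .
\end{equation}
Since $D_0F_k=0$ near $x_0$ and $t(x_0)=0$, it follows that $D_0F_k\simeq0$ and $tF_k\simeq0$. So $(F_k)$ is concentrating.

Let $u_k=tF_k$ and $b=\nt\phi/\phi$. On a fixed small neighborhood of $x_0$ we have $|\nt u_k-k\,b\,u_k|\le C|u_k|$ with $C$ independent of $k$. By \eqref{eigen} and \eqref{peak}, on this neighborhood $|(\mu-Q_c)b|\le C|x-x_0|\,|b|$. Consequently
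\[
\big|(\mu-Q_c)\nt u_k\big|\le C\big(|x-x_0|\,|\nabla u_k|+|u_k|\big)
\]
near $x_0$, and then, with a larger $C$, in all of $U_+$. The right-hand side tends to zero in $L^2$ by \eqref{decay}, because $(\nabla u_k)$ is bounded in $L^2$ and $u_k\simeq0$. As $\Gamma u_k=u_k$, Lemma~\ref{lem-ibp} gives
\[
\big\langle G_k,(\mu-2tT)F_k\big\rangle\simeq2\big\langle\nt(tG_k),(\mu-Q_c)\nt u_k\big\rangle\simeq0 .\qedhere
\]
\end{proof}

\subsection{The essential spectrum}\label{sec43}

It remains to observe that compactness can be lost only at the critical components.

\begin{lemma}\label{lem-loc}
Let $\lambda\in\RR$, let $f_k\in\dom A^{\eta,\tau}$ tend weakly to zero, and assume that $h_k:=(A^{\eta,\tau}-\lambda)f_k$ is bounded in $L^2(\Omega)$.
\begin{itemize}
\item[(a)] If $p=0$ or $p$ is not critical, then $\chi_pf_k\simeq0$.
\item[(b)] If $p$ is critical and $t\chi_ph_k\simeq0$, then $(\chi_pf_k)$ is a concentrating sequence in $\cD_p$ and $(D-\lambda)(\chi_pf_k)\simeq\chi_ph_k$.
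\end{itemize}
\end{lemma}

\begin{proof}
If $\chi\in C^\infty(\overline\Omega)$ vanishes near $\Sigma$, then $(\chi f_k)$ is bounded in the graph norm of $A$, and hence $\chi f_k\simeq0$. For non-critical $p\ge1$ the sequence $(\chi_pf_k)$ is bounded in $H^1(U_p\setminus\Sigma_p)$ by Lemma~\ref{lem-dom}(a), and Rellich's theorem applies. This shows (a).

The first observation also shows that $f_k\to0$ in $L^2$ outside every neighborhood of $\Sigma$. Therefore $t\chi_pf_k\simeq0$ and $[D,\chi_p]f_k\simeq0$, which implies (b).
\end{proof}

We can now prove the main result.

\begin{theorem}[Essential spectrum]\label{thm-main}
For arbitrary $\eta_p,\tau_p\in\RR$, $p\in\{1,\dots,P\}$, the self-adjoint operator $A^{\eta,\tau}$ satisfies
\[
\spece A^{\eta,\tau}=\bigcup_{p:\ \eta_p^2-\tau_p^2=4}J_p ,
\]
where
\[
J_p=\begin{cases}
\Big\{-\dfrac{\tau_p}{\eta_p}m\Big\},&n=2,\\[\bigskipamount]
-\dfrac{\tau_p}{\eta_p}m+\dfrac1{\eta_p}\Big[-\dfrac{a_p}2,\dfrac{a_p}2\Big],\quad a_p=\displaystyle\max_{\Sigma_p}|\kappa_1-\kappa_2|,&n=3 .
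\end{cases}
\]
\end{theorem}

\begin{proof}
Let $\lambda\in\spece A^{\eta,\tau}$. By Weyl's criterion there are $f_k\in\dom A^{\eta,\tau}$ with $\|f_k\|=1$ which tend weakly to zero and satisfy $(A^{\eta,\tau}-\lambda)f_k\simeq0$. As $\sum_{p=0}^P\|\chi_pf_k\|^2=1$, Lemma~\ref{lem-loc}(a) provides a critical $p$ and a subsequence along which $\|\chi_pf_k\|\to\ell>0$. By Lemma~\ref{lem-loc}(b) the sequence $(\chi_pf_k)$ is concentrating and $(D-\lambda)(\chi_pf_k)\simeq0$. For $F_k:=B^{-1}\one_{U_+}\chi_pf_k$ and $\mu$ as in \eqref{mu}, Lemma~\ref{lem-red} gives
\[
\|F_k\|\to\ell\qquad\text{and}\qquad\langle F_k,2tTF_k\rangle\to\mu\ell^2 .
\]
Now Lemma~\ref{lem-upper} shows that $|\mu|\le a_p/2$, that is, $\lambda\in J_p$.

Conversely, let $p$ be critical and $\lambda\in J_p$. Take $(F_k)$ from Lemma~\ref{lem-lower} with $\mu$ as in \eqref{mu}. Then $f_k:=EF_k$ is a concentrating sequence in $\cD_p$ with $\|f_k\|\to1$. Suppose that $\lambda\notin\spece A^{\eta,\tau}$. Then the orthogonal projector $\Pi$ onto $\ker(A^{\eta,\tau}-\lambda)$ has finite rank, and there is a bounded operator $S$ in $L^2(\Omega)$ with $(A^{\eta,\tau}-\lambda)S=1-\Pi$. Since $(f_k)$ tends weakly to zero, so does $g_k:=Sf_k$, and $(A^{\eta,\tau}-\lambda)g_k\simeq f_k$. By Lemma~\ref{lem-loc}(b) the sequence $(\chi_pg_k)$ is concentrating, and
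\[
(D-\lambda)(\chi_pg_k)\simeq\chi_pf_k\simeq f_k ,
\]
where the last step uses $1-\chi_p=O(t)$. With $G_k:=B^{-1}\one_{U_+}\chi_pg_k$, the symmetry of $D$ on $\cD_p$ and Lemmas~\ref{lem-red} and~\ref{lem-lower} lead to the contradiction
\[
1\simeq\big\langle(D-\lambda)(\chi_pg_k),f_k\big\rangle=\big\langle\chi_pg_k,(D-\lambda)f_k\big\rangle\simeq\frac1{|\eta_p|}\big\langle G_k,(\mu-2tT)F_k\big\rangle\simeq0 .
\]
Hence $\lambda\in\spece A^{\eta,\tau}$.
\end{proof}

\end{document}
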